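# Approximating parsimony and likelihood within a constant factor using SPR moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phylogenetic trees and networks are commonly inferred by hill-climbing with rearrangement moves, most often SPR (Subtree Prune and Regraft). Many sets of moves are known to connect the search space, but connectivity says nothing about the quality of the tree at which a search stops. Here, we show that every SPR-local optimum has a parsimony score within an absolute constant factor of the global optimum, for arbitrary data and any number of taxa. The same holds for the negative log-likelihood under the Jukes–Cantor model, and for softwired parsimony in every fixed tier of network space. Moreover, we show that it is essential to move both ends of an edge. If only tail moves (rooted SPR moves) are allowed, the worst-case ratio for parsimony on trees with $n$ taxa lies between $\Omega(\log n/\log\log n)$ and $O(\log n)$. For moves over a bounded distance it is $\Theta(n)$.

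## 1 Introduction

Phylogenetic trees are usually reconstructed by optimizing a score such as parsimony or likelihood. Both problems are NP-hard (Foulds and Graham 1982; Roch 2006). Programs such as PhyML and RAxML (Guindon et al. 2010; Stamatakis 2014) therefore rely on hill-climbing: they rearrange a starting tree for as long as its score improves. The standard rearrangement is the SPR move, which detaches one end of an edge and reattaches it elsewhere.

These moves have been extended to rooted phylogenetic networks (Gambette et al. 2017). Janssen et al. (2018) showed that *tail moves*, which relocate only the upper end of an edge, connect every tier of network space with one small exception, and that distance-1 tail moves suffice. They also pointed out that a search using only tail moves may get stuck in a local optimum, and they proposed the analysis of such searches as a topic for future research.

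The first question in such an analysis is how bad a local optimum can be. The worst-case ratio between a local and a global optimum is called the *locality gap*. To our knowledge, no nontrivial upper bound on it was known for SPR moves, even on trees. Earlier guarantees assume well-behaved data. Urheim et al. (2016) showed that parsimony has a single SPR-local optimum on perfect data, and Bordewich et al. (2009) proved a similar result for balanced minimum evolution on tree-like distances.

For arbitrary data, parsimony is a Steiner tree problem, and constant-factor approximations are available from algorithms designed for that problem (e.g. Alon et al. 2010). Local search for Steiner trees has locality gap at most 4 when a removed edge may be replaced by *any* edge that reconnects the tree (Imase and Waxman 1991; Groß et al. 2018; Ganesh et al. 2020). In phylogenetic terms this is the larger TBR (Tree Bisection and Reconnection) neighbourhood. That argument exchanges edges of the local optimum for edges of the global optimum, so it does not apply to SPR moves, in which one end of the edge stays put. Small neighbourhoods can indeed fail on related problems: the gap of 2-opt for the travelling salesman problem is unbounded even in the plane (Chandra et al. 1999).

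In this paper, we show that the locality gap of SPR moves is bounded by a constant. For parsimony this holds in every metric space (Theorem 4.1). It also holds for likelihood under the symmetric models, which include Jukes–Cantor (Theorem 4.2), and in every fixed tier of network space (Theorem 4.3). In contrast, tail moves and distance-$s$ moves have unbounded gap (Theorem 4.4), although they connect tree space just as well. Table 1 summarizes the bounds. The constant that our proof gives is astronomically large. The content of the result is that it depends neither on the number of taxa nor on the data.

| Move | Space | Lower bound | Upper bound |
|---|---|---|---|
| Distance-$s$ SPR | trees | $\lfloor n/(s+2)\rfloor-1$ | $n-1$ |
| Tail | trees | $\Omega(\log n/\log\log n)$ | $O(\log n)$ |
| SPR | trees | | $O(1)$ |
| Tail | tier $k$ | | $O((k+1)^2\log(n+k))$ |
| SPR | tier $k$ | | $O((k+1)^2)$ |

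*Table 1. Locality gaps for parsimony with $n$ taxa. The upper bounds for tail and SPR moves on trees also hold for likelihood.*

The proof has two parts. First, a locally optimal tree can have little length in places where the taxa lie densely along a line. Second, the places and scales at which the taxa do not look like a line have total size proportional to a shortest tour of the taxa. The second part adapts ideas from the analyst's travelling salesman theorem (Jones 1990; Schul 2007).

## 2 Definitions and properties

### 2.1 Networks and moves

**Definition 2.1.** A *network* is a directed acyclic graph without parallel edges. It has one *root* of indegree 0 and outdegree 1, and its other nodes are *leaves* (indegree 1, outdegree 0), *tree nodes* (indegree 1, outdegree 2) and *reticulations* (indegree 2, outdegree 1). The root and the leaves are identified with a set $X$ of $n\ge2$ taxa, so the root is an outgroup $\rho\in X$. The *$k$-th tier* consists of the networks on $X$ with $k$ reticulations. Networks in tier 0 are *trees*.

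A node $v$ is *below* $u$ if there is a directed path, possibly trivial, from $u$ to $v$.

**Definition 2.2.** Let $u$ be a tree node and $v$ a neighbour of $u$. *Moving the $u$-end* of their edge consists of deleting the edge, suppressing $u$, subdividing some edge with a new node $u'$, and joining $u'$ to $v$.

- If $u$ is a parent of $v$ and all directions are kept, this is a *tail move*.
- An *SPR move* is a tail move, or a move in which $u$ is a child of $v$. In the second case, edges that do not enter a reticulation may be redirected afterwards.

A move is allowed only if the result is a network. It is a *distance-$s$ move* if the subdivided edge is at most $s$ edges away from $u$.

On trees, SPR moves are the usual unrooted SPR moves and tail moves are the usual rooted ones. A network is a *local optimum* if no allowed move decreases its score. We write $\mathrm{OPT}$ for the least score in its tier.

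### 2.2 Scores

Let the taxa be points of a pseudometric space $(M,d)$. A *placed tree* is a tree whose tree nodes are also assigned points of $M$. We identify nodes with their points when taking distances. The *length* $w(K)$ of a subtree $K$ is the sum of $d(u,v)$ over its edges. For $v\ne\rho$, we write $\ell(v)$ for the length of the edge entering $v$.

The *parsimony score* $\mathrm{ps}(T)$ is the least length of a placement of $T$. We assume that this minimum is attained, as it is when $M$ is finite. Ordinary parsimony is the case of sequences under the Hamming distance. Weighted parsimony with metric costs is included as well.

For likelihood we use the symmetric model on $q\ge2$ states, which is the Jukes–Cantor model when $q=4$. The state of the root is uniform. Along an edge $f$ the state changes with probability $\mu_f\in[0,1-1/q]$, to a uniformly chosen other state. The *likelihood score* of a tree is the negative log-likelihood of the given characters, minimized over $\mu$.

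For networks we use the *softwired parsimony score* (see Fischer et al. 2015). For each character, we retain one incoming edge of each reticulation and assign states to all nodes, so as to minimize the number of retained edges whose ends differ. The score is the sum of these minima.

Throughout, $\Lambda$ is the length of a shortest closed tour through $X$. Balls $B(x,r)$ are closed.

**Observation 2.3.** Every placed tree has $\Lambda\le2w(T)$. If $0<s\le\operatorname{diam}X$, then a set of taxa at pairwise distance at least $s$ has at most $\Lambda/s$ elements.

### 2.3 Properties of local optima

We use only two consequences of local optimality.

**Definition 2.4.** An ordered pair $(u,v)$ of adjacent nodes in a placed tree is *stable* if
$$d(u,v)\le d(x,y)$$
whenever $x$ is a taxon on $u$'s side of the edge, and $y$ is $v$ or a neighbour of $v$ other than $u$. The tree is *stable* if all such pairs are stable. It is *tail-stable* if all pairs in which $u$ is the parent of $v$ are stable.

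**Definition 2.5.** A *fragment* is a subtree $K$ with at least one edge in which every node has degree 1 or 3. These nodes are its *ends* and *interior nodes*, respectively, and $|K|$ is its number of edges. The fragment is *$\kappa$-tight* if its length remains at least $(1-\kappa)w(K)$ whenever each interior node is moved to the point of some taxon.

The end of $K$ closest to the root is its *top end*. The others are *bottom ends*.

**Lemma 2.6.** *Let $T$ be a tree with a placement of length $\mathrm{ps}(T)$. Then all fragments are $0$-tight. If $T$ is a local optimum under SPR moves, it is stable. If it is a local optimum under tail moves, it is tail-stable.*

*Proof.* Tightness follows from optimality of the placement. Let $u,v,x,y$ be as in Definition 2.4. Move the $u$-end of the edge to the edge incident with $x$, place $u'$ at $x$, and place $v$ at $y$. (If $u=x$, only change the placement of $v$.) By the triangle inequality, suppressing $u$ adds no length, and the other edges at $v$ gain no length in total. So the new length is at most $w(T)-d(u,v)+d(x,y)$, and it cannot be less than $w(T)$. ∎

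For $v\ne\rho$, let $h(v)$ be the length of a shortest directed path from $v$ to a leaf, and let $x(v)$ be that leaf. Put $h(\rho)=0$ and $x(\rho)=\rho$. For a tree node $v$, let $y(v)$ be a child with the smaller value of $h$. For a leaf $v$, let $y(v)=v$. Put $g(v)=h(y(v))$ and $a(v)=x(y(v))$.

**Definition 2.7.** A node $v\neq\rho$ is *anchored*, with *anchor* $a(v)$, if $\ell(v)>0$ and $g(v)\le\frac23\ell(v)$. Its *scale* is the integer power $s$ of $3/2$ with $s\le\ell(v)<\frac32s$. Two anchored nodes are in the same *class* if they have the same scale and their depths (numbers of edges to the root) have the same parity.

**Lemma 2.8.** *Let $T$ be tail-stable.*

1. *We have $\sum_vh(v)\le w(T)$, and the sum of $\ell(v)$ over the anchored nodes is at least $w(T)/4$.*
2. *In a class of scale $s$, the anchors are at pairwise distance at least $s/3$, and $s/3\le\operatorname{diam}X$. Hence the sum of $\ell(v)$ over a class is at most $\frac92\Lambda$.*

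*Proof.* For a tree node $v$, the value $h(v)$ is at most the average of $\ell+h$ over its two children. Summing gives $\sum h\le\frac12(w(T)+\sum h)$, so $\sum h\le w(T)$. Similarly $\sum g\le\frac12\sum h\le w(T)/2$. The edges entering nodes that are not anchored therefore have total length at most $\frac34w(T)$.

Let $v$ be anchored. By stability with $y=y(v)$, every taxon $x$ that is not below $v$ satisfies
$$d(x,a(v))\ge\ell(v)-g(v)\ge\ell(v)/3. \tag{1}$$
Taking $x=\rho$ shows that $s/3\le\operatorname{diam}X$.

Now let $v\ne v'$ be in the same class, where $v$ is not below $v'$. Suppose that $a(v)$ is below $v'$. Then $v'$ lies on the path from $v$ to $a(v)$, and by parity it lies strictly below $y(v)$. Thus $\ell(v')\le g(v)\le\frac23\ell(v)<s$, a contradiction. So (1) applies to $v'$ with $x=a(v)$. The last claim follows from Observation 2.3. ∎

Summing over scales, as in the classical analysis of the nearest neighbour heuristic (Rosenkrantz et al. 1977), gives a first bound.

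**Corollary 2.9.** *A tail-stable tree has length $O(\Lambda\log n)$.*

*Proof.* Every anchored node has $\ell(v)\le3\Lambda$ by (1). Those with $\ell(v)<\Lambda/n$ contribute at most $2\Lambda$ in total. The others lie in $O(\log n)$ classes. ∎

## 3 Stable trees are short

In this section we remove the logarithm from Corollary 2.9 for trees that are stable in both directions. The key notion is the following.

**Definition 3.1.** A ball $B(x_0,r)$ with $x_0\in X$ is *$\varepsilon$-straight* if there are a set $R\subseteq X$ and a 1-Lipschitz function $p:M\to\mathbb R$ such that

1. $R$ contains all taxa in the ball;
2. $d(x,x')\le|p(x)-p(x')|+\varepsilon r$ for all $x,x'\in R$;
3. every real number within $r$ of $p(x_0)$ is within $\varepsilon r$ of $p(R)$.

### 3.1 Fragments in straight balls

For a fragment $K$, let $\eta(K)$ be the sum of $h(c)$ over its ends $c$.

**Lemma 3.2.** *There is an absolute constant $c_0\ge1$ with the following property. Let $K$ be a $\kappa$-tight fragment of a stable tree. Suppose that an $\varepsilon$-straight ball of radius $r$ contains all nodes of $K$, and the taxon $x(c)$ for each end $c$. Then*
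$$w(K)\le c_0\bigl(\kappa\,w(K)+\eta(K)+|K|\varepsilon r\bigr).$$

*Proof.* Let $x_0,R,p$ be as in Definition 3.1, and put
$$\lambda=\varepsilon r,\qquad\Delta=\kappa w(K)+2\eta(K)+|K|\lambda.$$
We show that $w(K)=O(\Delta)$, with absolute implied constants throughout.

For a real number $z$ within $r$ of $p(x_0)$, let $z^*$ be a taxon of $R$ whose $p$-value is nearest to $z$, with ties broken in a fixed order. Then $|p(z^*)-z|\le\lambda$. Every $z$ used below is in this range.

**Step 1: $K$ consists almost entirely of paths running along the line.** Give each end $c$ the number $p(x(c))$. Give numbers to the interior nodes so as to minimize the sum of the absolute differences along the edges, and call this minimum $W$. Some minimizer uses only numbers of ends. Move each interior node to a taxon $x(c)$ with its number. By Definition 3.1(2), the new length is at most $W+|K|\lambda+\eta(K)$. Tightness gives
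$$w(K)\le W+|K|\lambda+\eta(K)+\kappa w(K).$$

The linear programming dual of this minimization is a flow problem with unit capacities and conservation at the interior nodes. It has an integral optimum. Hence there are edge-disjoint paths between ends of $K$ whose *spans* sum to $W$, where the span of a path from $c$ to $c'$ is $|p(x(c))-p(x(c'))|$. Since degrees are at most 3, these paths are node-disjoint. We call them *strands*, and we call the remaining edges of $K$ *links*.

The *defect* of a strand $S$ from $c$ to $c'$ is $w(S)+h(c)+h(c')$ minus its span. It is nonnegative, and
$$\text{(total length of the links)}+\text{(total defect of the strands)}\le\Delta. \tag{2}$$

For an edge $(u,v)$ of $K$, let $\sigma(v)=\ell(v)-|p(u)-p(v)|\ge0$. The sum of $\sigma$ along a strand is at most its defect, so $\sum\sigma\le\Delta$.

**Step 2: nodes can reach the line almost directly, both to the left and to the right.** Let $v$ be a node of $K$ other than the top end. Let $\xi(v)\ge0$ be the least number for which there are taxa $x^-(v)$ and $x^+(v)$, each of the form $x(c)$ for a bottom end $c$ below $v$, with
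$$d(v,x^-(v))\le p(v)-p(x^-(v))+\xi(v),\qquad d(v,x^+(v))\le p(x^+(v))-p(v)+\xi(v).$$
We claim that $\sum\xi=O(\Delta)$.

A bottom end $c$ has $\xi(c)\le2h(c)$. Call an interior node an *apex* if both its child edges lie on a strand. For an apex, $\xi$ is at most the defect of that strand: use the two ends of the strand and the fact that $p$ is 1-Lipschitz. So bottom ends and apexes contribute $O(\Delta)$.

For every child $y$ of an interior node $v$ we have $\xi(v)\le\xi(y)+2\ell(y)$. Let $U$ be the set of interior nodes whose child edges are both links. A node entered by a link is a bottom end, an apex or a member of $U$. Averaging over the two children and using (2) gives
$$\sum_U\xi\le\tfrac12\sum_U\xi+O(\Delta),$$
so $\sum_U\xi=O(\Delta)$. Every remaining interior node has a child entered by a link, and these children are distinct. The claim follows.

**Step 3: the ranges of siblings hardly overlap.** We define real intervals $J(v)\subseteq I(v)$ from the bottom up.

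- For a bottom end $v$, let $J(v)$ be the interval between $p(v)$ and $p(x(v))$.
- For an interior node $v$ with children $y,y'$, let $J(v)=I(y)\cup I(y')$.
- In both cases, let $I(v)$ be the smallest interval containing $J(v)$ and $p(u)$, where $u$ is the parent of $v$.

The union $I(y)\cup I(y')$ is an interval because both parts contain $p(v)$. Note that $J(v)$ contains $p(v)$ and $p(x^\pm(v))$.

Let $\omega(v)$ be the length of $I(y)\cap I(y')$. Let $G(v)$ be the measure of the set of $z\in I(v)$ for which $z^*$ is not below $v$.

Consider $z\in I(v)\setminus J(v)$, say to the right of $J(v)$. Going through $x^+(v)$ gives
$$d(v,z^*)\le z-p(v)+\xi(v)+2\lambda.$$
If $z<p(u)-\xi(v)-2\lambda$, this is less than $\ell(v)$, and stability forces $z^*$ to be below $v$. The left side is symmetric. So $I(v)\setminus J(v)$ contributes at most $\xi(v)+2\lambda$ to $G(v)$.

A taxon cannot be below both $y$ and $y'$. Therefore
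$$G(v)\le G(y)+G(y')-\omega(v)+\xi(v)+2\lambda$$
for interior nodes. For bottom ends, $G(v)\le h(v)+\xi(v)+2\lambda$. Summing these inequalities and using $G\ge0$, we get $\sum\omega=O(\Delta)$.

**Step 4: the nodes of $K$ are close to $R$.** Let $v$ be an interior node that is not an apex. Let $y$ be a child of $v$ entered by a link, and let $y'$ be the other child. By symmetry, assume that $p(y')\le p(v)$. Put $x=x^-(y)$ and $x'=x^-(y')$. Then
$$d(v,x)\le p(v)-p(x)+\xi(y)+2\ell(y),\qquad d(v,x')\le p(v)-p(x')+\xi(y')+\sigma(y').$$
The interval $I(y)$ contains $p(x)$ and $p(v)$, and the interval $I(y')$ contains $p(x')$ and $p(v)$. So the smaller of $p(v)-p(x)$ and $p(v)-p(x')$ is at most $\omega(v)$. Hence
$$d(v,R)\le\omega(v)+\xi(y)+\xi(y')+2\ell(y)+\sigma(y').$$
These bounds sum to $O(\Delta)$.

An end $c$ has $d(c,R)\le h(c)$. An apex $v$ is entered by a link, so its parent $u$ is not an apex, and $d(v,R)\le d(u,R)+\ell(v)$. Altogether, $\sum_{v\in K}d(v,R)=O(\Delta)$.

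**Step 5: the edges of $K$ are short.** Let $(u,v)$ be an edge of $K$ and let $z=(p(u)+p(v))/2$. For $y\in\{u,v\}$, going through a nearest taxon of $R$ gives
$$d(y,z^*)\le2d(y,R)+\tfrac12d(u,v)+2\lambda.$$
The taxon $z^*$ lies on one side of the edge. By stability, its distance to the opposite end of the edge is at least $d(u,v)$. This is the only place where both directions are needed. It follows that
$$d(u,v)\le4d(u,R)+4d(v,R)+4\lambda.$$
Summing over the edges gives $w(K)=O(\Delta)$. ∎

### 3.2 Most balls are straight

The next lemma is a simplified form of Schul's (2007) argument with nested cores. An *arc* of a curve is the image of a closed subinterval. A family of positive numbers is *geometric* if all ratios between them are integer powers of $3/2$.

**Lemma 3.3.** *Let $0<\alpha<1$, and let $\gamma$ be a 1-Lipschitz map from an interval of length $L$ to a metric space. Let $\mathcal Q$ be a finite family of closed sets $Q$, with a geometric family of sizes $r(Q)$, such that*

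1. *$\operatorname{diam}Q\le r(Q)/\alpha$;*
2. *distinct sets of the same size $r$ are at distance at least $\alpha r$;*
3. *each $Q$ contains arcs of $\gamma$, at pairwise distance at least $\alpha r(Q)$, whose diameters sum to at least $\operatorname{diam}Q+\alpha r(Q)$.*

*Then $\sum_Qr(Q)\le C(\alpha)L$, where $C(\alpha)$ depends only on $\alpha$.*

*Proof.* Splitting $\mathcal Q$ into $O(1+\log(1/\alpha))$ subfamilies, we may assume that distinct sizes differ by a factor of at least $8/\alpha^2$. An *$r$-cluster* is the union of a connected component of the intersection graph of the sets of size at most $r$.

We show by induction that $r$-clusters have diameter at most $2r/\alpha$. The clusters formed by the sets of size less than $r$ have diameter at most $\alpha r/4$. By (2), none of them meets two sets of size $r$. So the $r$-cluster $\hat Q$ of a set $Q$ of size $r$ consists of $Q$ and the smaller clusters that meet it, which we call the *children* of $Q$. Thus
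$$\operatorname{diam}\hat Q\le\operatorname{diam}Q+\alpha r/2\le2r/\alpha.$$
Every child equals $\hat Q'$ for its unique member $Q'$ of largest size. Each $\hat Q'$ is a child of at most one set.

Let $E(Q)$ be the set of times at which $\gamma$ is in $Q$ but in no set of smaller size. The sets $E(Q)$ are disjoint.

Consider an arc in $Q$, and the distance from one of two points realizing its diameter. On the arc, this 1-Lipschitz function takes every value between 0 and the diameter. So the diameter is at most the time that the arc spends in $E(Q)$, plus the diameters of the children that it meets. Each child meets at most one of the arcs in (3). Therefore
$$\operatorname{diam}\hat Q+\tfrac\alpha2r(Q)\le|E(Q)|+\sum_{\text{children }\hat Q'}\operatorname{diam}\hat Q'.$$
Summing over $Q$ gives $\frac\alpha2\sum_Qr(Q)\le L$. ∎

David and Schul (2021) give sharp flatness estimates for curves in doubling metric spaces. Sequence spaces have unbounded dimension, so we prove the qualitative estimate that we need for all metric spaces.

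**Lemma 3.4.** *Let $0<\delta,\varepsilon<1$. Let $\mathcal B$ be a finite family of balls centred at taxa, with a geometric family of radii, none of which is $\varepsilon$-straight. Suppose that every radius $r$ satisfies $\delta r\le\operatorname{diam}X$, and that balls of the same radius $r$ have centres at distance at least $\delta r$. Then the radii sum to at most $C(\delta,\varepsilon)\Lambda$.*

*Proof.* Implied constants may depend on $\delta$ and $\varepsilon$. Map $M$ into a normed space, preserving distances. Let $\gamma:[0,3\Lambda]\to$ (this space) run three times around a shortest tour of $X$, along straight segments and at unit speed.

There are $O(1)$ possible radii with $r\ge\operatorname{diam}X/10$. By Observation 2.3, each of them contributes at most $\Lambda/\delta$. We discard these balls. For every remaining ball $B(x,r)$, the tour leaves $B(x,5r)$.

Next we remove crowded balls. For each radius $r$, repeatedly remove a group of $N=\lceil66/\delta\rceil$ balls whose centres lie within $10r$ of one of them. From each centre in a group, follow $\gamma$ until it first reaches distance $\delta r/3$ from that centre. Let $Q$ be the union of these $N$ arcs. Then $\operatorname{diam}Q\le21r$, while the diameters of the arcs sum to at least $22r$. Arcs from distinct centres are at distance at least $\delta r/3$. By Lemma 3.3, the removed balls contribute $O(\Lambda)$.

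Greedy colouring splits the remaining balls into $N$ families in which centres of balls of radius $r$ are more than $10r$ apart. It suffices to treat one such family.

Put $\zeta=\varepsilon/38$. For a ball $B(x,r)$, choose a time $t_x\in[\Lambda,2\Lambda]$ at which the tour visits $x$. Let $t^-<t_x<t^+$ be the nearest times at which $\gamma$ is at distance $3r$ from $x$, and put $I=[t^-,t^+]$. We write $d(t,t')$ for $d(\gamma(t),\gamma(t'))$. We distinguish four cases, each assuming that the earlier ones do not apply.

**Case 1: $I$ meets the time interval of a tour segment longer than $\zeta r$.** This segment has an endpoint in $B(x,3r)$. A segment of length $L'$ is thus charged by at most two balls of each radius, and only for radii below $L'/\zeta$. These balls contribute at most $6\Lambda/\zeta$ in total.

**Case 2: there are $t\le t'$ in $I$ with**
$$d(t^-,t)+d(t,t')+d(t',t^+)\ge\operatorname{diam}\gamma(I)+3\zeta r.$$
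Give $[0,3\Lambda]$ the metric $d'(t,t')=\operatorname{diam}\gamma([t,t'])$. We apply Lemma 3.3 to the identity curve in this metric, with $Q=I$ and $\alpha=\zeta$.

Conditions (1) and (2) hold because $\gamma(I)\subseteq B(x,3r)$. For (3), take the intervals $[t^-,t]$, $[t,t']$ and $[t',t^+]$. From each of the last two, trim an initial part of $d'$-diameter $\zeta r$, or drop the interval if it is too small for this. The remaining intervals are at pairwise $d'$-distance at least $\zeta r$. Their diameters sum to at least $\operatorname{diam}\gamma(I)+\zeta r$. So these balls contribute $O(\Lambda)$.

Suppose now that Case 2 does not apply. Choosing $t,t'$ to realize the diameter of $\gamma(I)$ gives $d(t^-,t)+d(t',t^+)<3\zeta r$. Hence $\operatorname{diam}\gamma(I)\le d(t^-,t^+)+3\zeta r$. Let $p$ be the distance from $\gamma(t^-)$. For all $t\le t'$ in $I$, we obtain
$$p(\gamma(t))+d(t,t')+d(t',t^+)\le d(t^-,t^+)+6\zeta r\le p(\gamma(t'))+d(t',t^+)+6\zeta r,$$
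and so
$$d(t,t')\le p(\gamma(t'))-p(\gamma(t))+6\zeta r. \tag{3}$$
Since $p(x)=3r$, this also gives $p(\gamma(t^+))\ge6r-6\zeta r$.

**Case 3: some taxon in $B(x,r)$ is more than $8\zeta r$ away from $\gamma(I)$.** Follow $\gamma$ from that taxon until it first reaches distance $7\zeta r$ from it. This arc and $\gamma(I)$ lie in $Q=B(x,3r)$ and are at least $\zeta r$ apart. Their diameters sum to at least $6r+\zeta r$. By Lemma 3.3, these balls contribute $O(\Lambda)$.

**Case 4: none of the above.** Let $R$ be the set of taxa within $8\zeta r$ of $\gamma(I)$. Then $R$ contains all taxa in $B(x,r)$. By (3), Definition 3.1(2) holds with error $38\zeta r=\varepsilon r$. Finally, $p(\gamma(I))$ contains $[2r,4r]$, and every point of $\gamma(I)$ is within $\zeta r$ of $R$ because Case 1 does not apply. So the ball is $\varepsilon$-straight, and this case does not occur. ∎

### 3.3 The length of a stable tree

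For the application to likelihood, we require tightness only of short fragments.

**Theorem 3.5.** *There are absolute constants $D$, $\kappa>0$ and $C$ with the following property. Let $0<\theta\le L$, and let $T$ be a stable tree whose edges have length at most $L$. Suppose that every fragment with at most $2^D$ edges and length at most $\theta$ is $\kappa$-tight. Then*
$$w(T)\le C\bigl(1+\log(L/\theta)\bigr)\Lambda.$$

*Proof.* Put $\kappa=1/(4c_0)$, $D=\lceil16(24c_0+2)\rceil$ and $w=w(T)$.

Mark the tree nodes whose depth lies in one residue class modulo $D$. By Lemma 2.8(1), we can choose this class so that the sum of $h+\ell$ over the marked nodes is at most $2w/D$. Cutting $T$ at the marked nodes partitions its edges into fragments with fewer than $2^D$ edges each. Every marked node is an end of three fragments, so $\sum_K\eta(K)\le6w/D$.

Call an edge *good* if it enters an unmarked anchored node. Good edges have total length at least $w/4-2w/D$. Call one of our fragments *essential* if

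- $w(K)>0$ and $\eta(K)\le\kappa w(K)$, and
- its good edges have total length at least $w(K)/8$.

The other fragments contain good edges of total length at most $24c_0w/D+w/8$. Hence the essential fragments have total length at least $w/16$.

In each essential fragment $K$, choose a good edge entering a node $v_K$ with $\ell(v_K)\ge w(K)/2^{D+3}$. Let $s_K$ be the scale of $v_K$.

If $w(K)>\theta$, then $v_K$ lies in one of $O(1+\log(L/\theta))$ classes. By Lemma 2.8(2), these fragments have total length $O((1+\log(L/\theta))\Lambda)$.

Suppose that $w(K)\le\theta$. Put $A=36\cdot2^D$ and $r_K=As_K$, so that
$$3w(K)\le r_K\le A\,w(K).$$
Since $v_K$ is unmarked, $y(v_K)$ belongs to $K$. Also $g(v_K)\le w(K)$ and $\eta(K)\le w(K)$. Therefore the ball $B(a(v_K),r_K)$ contains all nodes of $K$ and the taxon $x(c)$ for each end $c$.

Let $\varepsilon=\kappa/(2^DA)$. If this ball were $\varepsilon$-straight, Lemma 3.2 would give
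$$w(K)\le3c_0\kappa\,w(K)=\tfrac34w(K),$$
which is impossible. Split the balls according to the parity of the depth of $v_K$. By Lemma 2.8(2), both families satisfy the hypotheses of Lemma 3.4 with $\delta=1/(3A)$. So $\sum w(K)\le\sum r_K=O(\Lambda)$ over these fragments. ∎

## 4 Locality gap bounds

### 4.1 Parsimony

**Theorem 4.1.** *In every metric space, every tree $T$ that is a local optimum for parsimony under SPR moves has $\mathrm{ps}(T)=O(\mathrm{OPT})$, with an absolute implied constant. Under tail moves, the bound is $O(\mathrm{OPT}\log n)$.*

*Proof.* We may assume that $\mathrm{ps}(T)>0$. Combine Lemma 2.6 with Theorem 3.5, taking $\theta=L=\mathrm{ps}(T)$, or with Corollary 2.9. Then use $\Lambda\le2\,\mathrm{OPT}$. ∎

With $m$ unweighted characters, the score is an integer of size at most $nm$. So SPR hill-climbing is a polynomial-time constant-factor approximation algorithm, for every starting tree and every rule for choosing improving moves.

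### 4.2 Likelihood

We reduce likelihood to Theorem 3.5 by placing each node at a random variable. The inequality behind this is the one used in structural EM (Friedman et al. 2002).

**Theorem 4.2.** *For every $q\ge2$ there is a constant $C_q$ with the following property. For arbitrary characters, every tree that is a local optimum for the likelihood score under SPR moves has score at most $C_q\,\mathrm{OPT}$. Under tail moves, the bound is $O(\mathrm{OPT}\log n)$.*

*Proof.* With $m$ characters, write the score of $T$ as $m(\log q+c(T))$. Here $c(T)\ge0$ is the average negative log-likelihood given the state of the root. It suffices to bound the ratio for $c$.

**The metric.** Put
$$\psi(t,\mu)=t\log\frac{q-1}{\mu}+(1-t)\log\frac1{1-\mu},\qquad\varphi(t)=\min_{0\le\mu\le1-1/q}\psi(t,\mu).$$
The unique minimizer is $\mu=\min(t,1-1/q)$. The function $\varphi$ is concave and nondecreasing, with $\varphi(0)=0$ and $\varphi\le\log q$. Hence
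$$d(Y,Y')=\varphi\bigl(\Pr[Y\ne Y']\bigr)$$
is a pseudometric on state-valued random variables.

Let $J$ be a uniformly random character, and place each taxon at its state in $J$. The distances between taxa, and hence $\Lambda$, depend only on the data.

Now place the other nodes of a tree $S$ at any random states $Y_v$. Let $t_f$ be the probability that the ends of an edge $f$ differ. By Gibbs' inequality, the value of $c$ at parameters $\mu$ is at most $\sum_f\psi(t_f,\mu_f)-H(Y\mid J)$, where $H$ denotes entropy. Equality holds if $Y$ has the posterior distribution. Optimizing $\mu$ gives
$$c(S)\le w(S)-H(Y\mid J). \tag{4}$$

We place $T$ using the posterior for its optimal parameters. Then (4) is an equality for $T$, and $\mu_f=\min(t_f,1-1/q)$ for every edge. In particular, $c(T)\le w(T)$.

**Stability.** Let $u,v,x,y$ be as in Definition 2.4. Replace the edge $\{u,v\}$ by $\{x,y\}$, keeping all nodes and their random states. Every model on this modified tree is also a model on the tree obtained by the move in Lemma 2.6. Indeed, nodes of degree 2 can be suppressed by multiplying transition matrices, and new edges can be given $\mu=0$.

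The entropy in (4) is unchanged. So the tree after the move has $c\le c(T)-d(u,v)+d(x,y)$. Local optimality therefore gives stability for SPR moves and tail-stability for tail moves.

**Tightness.** Let $K$ be a fragment with at most $2^D$ edges and interior nodes $U$. Moving the nodes of $U$ to taxa lowers $H(Y\mid J)$ by at most the conditional entropy $H_K$ of $Y_U$ given the states of the ends of $K$. By (4), the length of $K$ drops by at most $H_K$.

Suppose that $w(K)$ is small, and let $t=\max_{f\in K}t_f$. Then $\mu_f\le t$ on $K$. In the following estimates, implied constants depend on $q$ and $D$.

- The ends of $K$ are not all equal with probability $O(t)$. This event contributes $O(t)$ to $H_K$.
- Given that the ends are all equal, $Y_U$ follows the conditional law of the model. Any nonconstant assignment needs at least two changes, so it has probability $O(t^2)$. This event contributes $O(t^2\log(1/t))$.

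Thus $H_K=O(t)$, whereas $w(K)\ge\varphi(t)\ge t\log(1/t)$. Hence there is a $\theta\in(0,\log q]$, depending only on $q$, such that $K$ is $\kappa$-tight whenever $w(K)\le\theta$.

Theorem 3.5 with $L=\log q$ now gives $c(T)=O(\Lambda)$ for SPR moves. Corollary 2.9 gives $c(T)=O(\Lambda\log n)$ for tail moves.

**The optimum.** Place an optimal tree $T^*$ using its own posterior. For each tree node, select a shorter one of its two child edges. By Gibbs' inequality, $H(Y_v\mid Y_{v'})\le d(Y_v,Y_{v'})$ for any two nodes. The chain rule, applied from the leaves upwards, bounds $H(Y\mid J)$ by the total length of the selected edges. This is at most $w(T^*)/2$. So $c(T^*)\ge w(T^*)/2\ge\Lambda/4$. ∎

### 4.3 Higher tiers

**Theorem 4.3.** *In the $k$-th tier, every local optimum for softwired parsimony under SPR moves has score $O((k+1)^2\,\mathrm{OPT})$. Under tail moves, the bound is $O((k+1)^2\log(n+k)\,\mathrm{OPT})$.*

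*Proof.* Omit constant characters, and let $m$ be the number of remaining ones. Then $m\le\mathrm{OPT}$, and all Hamming distances are at most $m$. An optimal network, with optimal states, has a spanning tree of length at most $\mathrm{OPT}+km$. Hence $\Lambda\le2(k+1)\mathrm{OPT}$.

Let $N$ be a local optimum, and fix optimal states and retained edges for all characters. The edges entering reticulations contribute at most $km$ to the score. Delete them, and cut the remainder at every reticulation and every parent of a reticulation. This gives at most $3k+1$ binary trees, which we call *zones*. Together they have at most $5k$ ends that are not taxa.

Regard the ends of a zone as its taxa, and its top end as its root. An SPR move or tail move on the zone is an allowed move of the same kind on $N$. It creates no cycle, because the zone remains a tree directed from its top end to its other ends. It creates no parallel edges, because no edge of the zone enters a reticulation.

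All edges of a zone are retained for every character. So each zone is optimally placed and is a local optimum for parsimony.

The ends of a zone have a tour of length at most $\Lambda$, plus $2m$ for each end that is not a taxon. By Lemma 2.6 and Theorem 3.5, the score of $N$ is
$$km+O\bigl((3k+1)\Lambda+10km\bigr)=O((k+1)^2\,\mathrm{OPT}).$$
For tail moves, use Corollary 2.9 instead, noting that a zone has at most $n+3k$ ends. ∎

### 4.4 Lower bounds for tail moves and distance-$s$ moves

The first construction below uses rows of points with geometrically decreasing spacing. This idea comes from the lower bounds of Alon and Azar (1993) and Chandra et al. (1999).

**Theorem 4.4.** *For parsimony on trees with binary characters, the locality gap of tail moves is $\Omega(\log n/\log\log n)$. The gap of SPR moves over distance at most $s$, where $s\ge1$, is at least $\lfloor n/(s+2)\rfloor-1$.*

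*Proof.* Let $P_1,\dots,P_N$ be binary sequences. Let $T$ be the caterpillar whose taxa, starting with the root, are a block of at least three copies of $P_1$, then a block of at least three copies of $P_2$, and so on.

Call the path from the last copy of $P_j$ to the first copy of $P_{j+1}$ the *$j$-th joint*. The joints are edge-disjoint. The score of a character is at least the size of any family of edge-disjoint paths between taxa of different states. Hence $\mathrm{ps}(T)=\sum_jd(P_j,P_{j+1})$.

Moving a single taxon cannot decrease the score, because deleting it leaves the score unchanged. Moving a spine edge inside a block leaves all joints intact. So we only need to consider the spine edge between blocks $i$ and $i+1$.

Move its tail to an edge $f$. All joints except the $i$-th survive. There are two possibilities.

- If $f$ lies on no surviving joint, then some copy of a sequence $P_j$ with $j\le i$ is connected to the first copy of $P_{i+1}$ by a path avoiding these joints.
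- If $f$ lies on joint $j<i$, then this joint is not needed for characters on which $P_j$ and $P_{j+1}$ agree. For these characters it provides such a path.

Consequently, $T$ is a local optimum under tail moves if the following holds.

$(\ast)$ *For all $j\le j'\le i$ with $j'\le j+1$, the sequence $P_{i+1}$ differs from both $P_j$ and $P_{j'}$ in at least $d(P_i,P_{i+1})$ characters.*

**Tail moves.** Encode the points of a rectangular integer grid by one binary character for each threshold on each coordinate. Hamming distance then equals rectilinear distance. The number of characters in which a point differs from both ends of a horizontal or vertical segment equals its distance to that segment.

Let $B\ge2$ be an integer and put $W=B^B$. For $t=1,\dots,B$, put $s_t=W/B^t$. Row $t$ consists of the points $(is_t,y_t)$ for $0\le i\le B^t$, where $y_B=0$ and $y_{t-1}=y_t+s_t$. List the points row by row, starting with row 1 and alternating direction.

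A step arriving at a point of row $t$ has length $s_t$. That point is at distance at least $s_t$ from all earlier steps. So $(\ast)$ holds, and $\mathrm{ps}(T)\ge BW$.

On the other hand, we can take row $B$ and join every other point to it vertically. Since $y_t\le2s_t/B$, this gives
$$\mathrm{OPT}\le W+\sum_{t=1}^B(B^t+1)\frac{2s_t}{B}\le5W.$$
The ratio is thus at least $B/5$. The construction needs at most $9B^B$ taxa, and further copies can be added to reach any larger $n$. So we may take $B=\Omega(\log n/\log\log n)$.

**Distance-$s$ moves.** Use a single character, with $N=\lfloor n/(s+2)\rfloor$ blocks of at least $s+2$ taxa each and with alternating states. An end of the edge between two blocks can only be moved within its own block, to an edge that lies on no surviving joint. This does not decrease the score. So $T$ is a local optimum with score $N-1$, while $\mathrm{OPT}\le1$. ∎

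These examples do not depend on ties. Repeat each character $n^2$ times, and add one character for each nontrivial split of $T$. Then every different neighbour of $T$ is strictly worse, and the ratio drops by at most a factor 2.

The second bound has the right order for fixed $s$. Placing all tree nodes at $\rho$ shows that every tree has score at most $(n-1)\,\mathrm{OPT}$.

## 5 Discussion

Distance-1 moves, tail moves and SPR moves all connect tree space, but they behave very differently in a search. For parsimony their locality gaps are linear, roughly logarithmic and constant, respectively. This gives a precise form to the concern of Janssen et al. (2018) about searches that use only tail moves. Already on trees with a fixed outgroup, such a search can end arbitrarily far from the optimum, and allowing the other end of an edge to move is enough to prevent this.

The main open problem is the true value of the constant for SPR moves. Our proof loses a factor exponential in $D$, so it gives no useful numerical guarantee for data sets of realistic size. For tail moves, a factor $\log\log n$ remains between the upper and lower bounds.

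Our likelihood bound uses the symmetry of the model to obtain a metric. It would be interesting to extend it to general time-reversible models and to rate variation across sites. For networks, we do not know whether the dependence on $k$ in Theorem 4.3 is necessary. The proof never moves an edge that enters a reticulation, so the head moves of Gambette et al. (2017) might reduce it.
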